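\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\d{\mathrm d}
\def\dom{\mathcal D}
\def\e{\mathrm e}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\T{\mathsf T}
\def\U{\mathscr U}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

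\title{Quantum time delay for unitary operators:\\
optimal weights, sharp localisation and quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a two-term expansion of quantum time delay for unitary operators whose free
motion is ballistic. This class contains the one of Sambou and Tiedra de Aldecoa, as
well as quantum walks in any dimension. The states need only belong to the domain of
$|Q|^{1/2}$, with $Q$ the position operator, and this exponent is optimal. The
expansion gives necessary and sufficient conditions for the existence of the
symmetrised and the non-symmetrised time delays. For sharp regions, the time delay is
bounded and converges in the mean, but it need not converge. More precisely, a radial
profile of bounded variation gives a limit for all systems if and only if it is
absolutely continuous. We also obtain the Eisenbud-Wigner formula without assuming that
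the time operator is essentially self-adjoint.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

For self-adjoint operators, the identity between time delay defined with sojourn times
and Eisenbud-Wigner time delay has a long history (see \cite{AC87,GT07,RT12,Tie09} and
the references there). For unitary operators it was established by Sambou and Tiedra de
Aldecoa \cite{ST19}, and we know of no later improvement of their theorem. That theorem
has four restrictions. The operators $\e^{-ix\cdot Q}U_0\e^{ix\cdot Q}$ built from the
free propagator $U_0$ must commute with each other, which already excludes the Hadamard
walk. The localisation function must be an even Schwartz function, constant near the
origin. The states must belong to the domain of $Q^2$. Finally, outside of examples,
the limit is identified with a derivative of the scattering matrix only when a certain
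time operator is essentially self-adjoint. We remove the first and the last restriction,
and we determine how far the other two can be relaxed.

We keep the definitions of \cite{ST19}. Let $U_0$ and $U$ be unitary operators in
separable Hilbert spaces $\H_0$ and $\H$, let $J\in\B(\H_0,\H)$, and let $W_\pm$ and
$S=W_+^*W_-$ be the wave operators and the scattering operator of $(U_0,U,J)$. Let
$Q=(Q_1,\ldots,Q_d)$ be strongly commuting self-adjoint operators in $\H_0$, and let $f$
be a real function on $\R^d$ with $f(0)=1$. Given operators $L_n$ from $\H$ to $\H_0$ and
an incoming state $\varphi$, put $\psi_n:=L_nU^nW_-\varphi$. The free and the full
sojourn times are
$$
T_r^0(\varphi):=\sum_{n\in\Z}\la U_0^n\varphi,f(Q/r)U_0^n\varphi\ra,\qquad
T_r(\varphi):=\sum_{n\in\Z}\big(\la\psi_n,f(Q/r)\psi_n\ra+\|\varphi\|^2-\|\psi_n\|^2\big),
$$
and the two time delays are
$$
\tau_r^{\rm sym}(\varphi):=T_r(\varphi)-\tfrac12\big(T_r^0(\varphi)+T_r^0(S\varphi)\big),
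\qquad\tau_r^{\rm nsym}(\varphi):=T_r(\varphi)-T_r^0(\varphi).
$$
In place of the commutation assumption, we ask that the free motion be ballistic:
$U_0^{-n}QU_0^n=nV+O(1)$ for a velocity operator $V$, in the sense of Assumption
\ref{ass_ballistic}. Our main result, Theorem \ref{thm_main}, is that
\begin{equation}\label{eq_main}
\tau_r^{\rm nsym}(\varphi)=a_+r+b_++o(1),\qquad
\tau_r^{\rm sym}(\varphi)=\tfrac12(a_+-a_-)\,r+\tfrac12(b_+-b_-)+o(1)
\end{equation}
as $r\to\infty$. Here
$$
a_\pm=\big\la\varphi,S^*[F_f(\pm V),S]\varphi\big\ra,\qquad
b_\pm=\big\la\varphi,S^*[\T_f^\pm,S]\varphi\big\ra
$$
in the form sense, $F_f(v):=\int_0^\infty\d t\,f(tv)$, and $\T_f^\pm$ are explicit time
operators. Theorems 5.3 and 5.9 of \cite{ST19} are special cases. The new features are
the following.
\begin{itemize}
\item The vectors $\varphi$ and $S\varphi$ need only belong to the domain of $|Q|^{1/2}$.
No smaller exponent is enough.
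\item The non-symmetrised time delay converges if and only if $a_+=0$, and the
symmetrised one if and only if $a_+=a_-$. The latter is automatic for even $f$.
\item If $f$ is the characteristic function of a ball, or of a smooth strictly
star-shaped region, the remainders in \eqref{eq_main} are bounded and tend to zero in
the Ces\`aro sense. They need not tend to zero, even under the assumptions of
\cite{ST19}. Among profiles of bounded variation, \eqref{eq_main} holds for all systems
exactly for the absolutely continuous ones.
\item The limits have the Eisenbud-Wigner form $-S(z)^*z\frac{\d S}{\d z}(z)$ in a
suitable spectral representation. This answers a question left open in
\cite[Sec.~4.3]{ST19}.
\end{itemize}
For comparison, in continuous time sharp regions have been treated for the Laplacian
\cite{AC87,GT07} and for the Friedrichs model \cite{Tie08}, in the latter case with the
weight $|Q|^s$, $s>1$. For general dispersion relations, the extension to characteristic
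functions is conjectured in \cite[Rem.~3.4]{Tie09}.

The paper is organised as follows. Section \ref{sec_free} contains the assumptions and
their verification, both in the setting of \cite{ST19} and for quantum walks. Section
\ref{sec_smooth} contains three propagation estimates. In Section \ref{sec_sum} we expand
the free sojourn time in the future and in the past separately, and we represent the time
operators as derivatives. In Section \ref{sec_delay} we deduce \eqref{eq_main}, apply it
to locally perturbed quantum walks, and give the counterexamples. The method differs from
that of \cite{ST19}: we first bound the remainder uniformly in $r$ by the optimal norm,
so that the limit has to be computed only on a dense set.

Some limitations remain. The states must avoid zero velocities and, for quantum walks,
band crossings. The summability hypothesis of \cite{ST19} on the approach to the free
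asymptotes is weakened but not removed. We also do not decide for which individual models
the sharp time delay converges without averaging.

\section{Free propagator and position operators}\label{sec_free}

Scalar products are antilinear in the first argument. We write $\G^s$ for the domain of
$\la Q\ra^s$ and set $\|\phi\|_s:=\|\la Q\ra^s\phi\|$. A bounded operator $M$ belongs to
$C^p(Q)$ if $x\mapsto\e^{-ix\cdot Q}M\e^{ix\cdot Q}$ is strongly of class $C^p$. We use
the following standard facts \cite[Ch.~5]{ABG96}. The set $C^p(Q)$ is a $*$-algebra,
stable under smooth functions of self-adjoint elements. If $M\in C^1(Q)$, then
$[Q_j,M]$ is bounded and $M$ is bounded in $\G^s$ for $|s|\le1$. If also $M=M^*$, then
$\|[Q_j,\e^{iM}]\|\le\|[Q_j,M]\|$. For $h\in C_{\rm c}^\infty(\R^d)$ we write
$$
h(x)=\int\d\xi\,\widehat h(\xi)\e^{i\xi\cdot x},\qquad
\|h\|_\star:=\int\d\xi\,\la\xi\ra^2|\widehat h(\xi)|.
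$$
Finally, we set $Q(n):=U_0^{-n}QU_0^n$.

\begin{Assumption}[Ballistic motion]\label{ass_ballistic}
There exist strongly commuting self-adjoint operators $V=(V_1,\ldots,V_d)$ which commute
with $U_0$, and bounded self-adjoint operators $\chi_1,\chi_2,\ldots$ which commute with
$U_0$ and $V$, such that $\chi_{k+1}\chi_k=\chi_k$ and, for all indices:
\begin{enumerate}
\item[(i)] $\chi_k=E^V(K_k)\chi_k$ for a compact set $K_k\subset\R^d\setminus\{0\}$, and
$\chi_k,\,U_0\chi_k,\,V_j\chi_k\in C^1(Q)$.
\item[(ii)] The operators $Y_j(n):=Q_j(n)-nV_j$ satisfy
$\sup_{n\in\Z}\|Y_j(n)\chi_k\phi\|\le c_k\|\phi\|_1$ for $\phi\in\G^1$.
\item[(iii)] For $u\in\chi_k\G^1$, the two means $\frac1N\sum_{n=1}^NY_j(\pm n)u$ have a
common weak limit $X_ju$ as $N\to\infty$.
\item[(iv)] For $u\in\chi_k\G^1$, one has $\chi_{k+1}X_ju=X_ju$ and
$[[X_j,V_l],V_{l'}]u=0$.
\end{enumerate}
\end{Assumption}

These expressions make sense because of (i). Indeed,
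$U_0^{\pm1}\chi_k=\chi_k(U_0^{\pm1}\chi_{k+1})$ and
\begin{equation}\label{eq_expV}
\e^{i\xi\cdot V}\chi_k=\chi_k\e^{i\xi\cdot V\chi_{k+1}},\qquad
\big\|\e^{i\xi\cdot V\chi_{k+1}}\phi\big\|_1\le C\la\xi\ra\|\phi\|_1.
\end{equation}
By Fourier inversion, $h(V)\chi_k\in C^1(Q)$ for each
$h\in C^\infty(\R^d\setminus\{0\})$, and $\chi_k\G^1$ is invariant under $h(V)$ and
$U_0^{\pm1}$. For $s\in[0,1]$ we define the vector space
$$
\dom_s:=\bigcup_k\chi_k\G^s
=\{\varphi\in\G^s\mid\varphi=\chi_k\varphi\hbox{ for some }k\}.
$$
The operator $X_j$ is the position with its bounded oscillations averaged out. It is
symmetric on $\dom_1$ and satisfies $\|X_j\chi_k\phi\|\le c_k\|\phi\|_1$. Averaging the
identity $Y_j(n)U_0=U_0\big(Y_j(n+1)+V_j\big)$ and iterating, we get
\begin{equation}\label{eq_X}
X_jU_0^n=U_0^n(X_j+nV_j)\quad\hbox{on }\dom_1,\quad n\in\Z.
\end{equation}
The next assumption is needed only for non-smooth localisation functions.

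\begin{Assumption}[Regularity]\label{ass_reg}
For each $k$ there exist $\widetilde U\in C^3(Q)$ and $B_1,\ldots,B_d\in C^1(Q)$ such that
$\widetilde U\chi_k=\chi_k\widetilde U=U_0\chi_k$, and $X_j=Q_j-B_j$ on $\chi_k\G^1$.
\end{Assumption}

Both assumptions, and the operators $X_j$, are unchanged if $(U_0,V)$ is replaced by
$(U_0^{-1},-V)$.

\begin{Proposition}[Commuting case]\label{prop_ST}
The regularity and commutation assumptions of \cite[Sec.~2]{ST19} imply Assumptions
\ref{ass_ballistic} and \ref{ass_reg}, with $X=Q$. The states admitted in
\cite[Thm.~5.3]{ST19} belong to $\dom_1$.
\end{Proposition}

\begin{proof}
We use three facts valid in that setting.
\begin{itemize}
\item All the conjugates of $U_0$ and of the $V_j$ by the group $\e^{ix\cdot Q}$ strongly
commute \cite[Lemma~2.5]{ST19}.
\item The operator $U_0^n$ preserves the intersection of the domains of $Q_j$ and $V_j$,
and $Q_j(n)=Q_j+nV_j$ there \cite[Lemma~2.6]{ST19}.
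\item One has $h(V)\in C^2(Q)$ for $h\in C_{\rm c}^\infty(\R^d)$ (see
\cite[Prop.~5.1]{RT12_0} and the proof of \cite[Prop.~5.8]{ST19}).
\end{itemize}
Take $\chi_k:=\eta_k(V^2)$, where $\eta_k\in C_{\rm c}^\infty((0,\infty))$ is real,
$\eta_k=1$ on $[1/k,k]$, and $\eta_{k+1}=1$ on $\supp\eta_k$. The states of \cite{ST19}
lie in $\G^2$ and have compact $V^2$-support in $(0,\infty)$, so they belong to $\dom_1$.

Let $\mathcal M$ be the abelian von Neumann algebra generated by the conjugates above. It
is invariant under conjugation by $\e^{ix\cdot Q}$, so $\delta_j:=[Q_j,\cdot\,]$ maps
$\mathcal M\cap C^1(Q)$ into $\mathcal M$. If $a,b\in\mathcal M\cap C^1(Q)$ and $ab=a$,
then $(1-b)\delta_ja=a\delta_jb$. Hence $(1-b)^2\delta_ja=0$, and therefore
$(1-b)\delta_ja=0$.

Let $\mathcal I_p$ be the set of $a\in\mathcal M\cap C^p(Q)$ such that $a=\chi_ka$ for
some $k$. We have just seen that $\delta_j\mathcal I_p\subset\mathcal I_{p-1}$. Also
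$V_j\mathcal I_p\subset\mathcal I_p$ for $p\le2$, and
$\delta_j(U_0a)=U_0(V_ja+\delta_ja)$ for $a\in\mathcal I_1$. By induction,
$U_0\mathcal I_p\subset\mathcal I_p$ for $p\le3$. This gives (i). Points (ii) and (iii)
hold because $Y(n)=Q$ on $\dom_1$. Point (iv) holds because
$(1-\chi_{k+1})\delta_j\chi_k=0$, and because $[Q_j,V_l]$ acts on $\chi_k\G^1$ as
$\delta_j(V_l\chi_{k+1})\in\mathcal M$.

For Assumption \ref{ass_reg}, mollify the norm continuous map
$x\mapsto\e^{-ix\cdot Q}\chi_{k+1}\e^{ix\cdot Q}$. This gives a self-adjoint
$a\in\mathcal M\cap C^3(Q)$ with $\|a-\chi_{k+1}\|<1/4$. Let $h$ be smooth, with $h=0$ on
$(-\infty,1/4]$ and $h=1$ on $[3/4,\infty)$. Then $h(a)\chi_k=\chi_k$ and
$h(a)\chi_{k+2}=h(a)$, so $h(a)\in\mathcal I_3$. Take $\widetilde U:=U_0h(a)$ and $B:=0$.
\end{proof}

We turn to quantum walks. Let $\mathbb M$ be the torus $\R^d/2\pi\Z^d$ or $\R^d$. Let
$\H_0={\rm L}^2(\mathbb M,\C^q)$ and $Q=i\nabla_p$, and let $U_0$ be the multiplication
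by a smooth unitary matrix $\mathsf u(p)$. Near a point of the set
$\{(p,z)\mid z\in\sigma(\mathsf u(p))\}$, this set may be the graph of a single function
$\e^{-i\omega(p)}$. In that case $\omega$ and the eigenprojection $\pi$ are locally smooth,
and we call the point \emph{good} if in addition $\nabla\omega\ne0$ there. Choose real
smooth functions $\rho_k$ with compact support in the manifold of good points, such that
$\rho_{k+1}=1$ on $\supp\rho_k$ and the supports exhaust this manifold. With sums running
over the good points above $p$, set
$$
V(p):=\sum\nabla\omega\,\pi,\qquad\chi_k(p):=\sum\rho_k\,\pi.
$$
Thus $V$ is the usual group velocity (see for instance \cite{AVWW11}).

\begin{Proposition}[Quantum walks]\label{prop_walk}
With these choices, Assumptions \ref{ass_ballistic} and \ref{ass_reg} are satisfied.
\end{Proposition}

\begin{proof}
The operators in (i) are smooth matrix functions with compact support. By a partition of
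unity, it is enough to consider $u\in\chi_k\G^1$ carried by one local sheet, so that
$u=\pi u$ and $U_0^nu=\e^{-in\omega}u$. Then $Y_j(n)u=\e^{-in\omega}U_0^{-n}Q_ju$, which
gives (ii). The mean ergodic theorem gives (iii), with $X_ju=\pi Q_ju$. Hence
$[X_j,V_l]u=i(\partial_j\partial_l\omega)u$, and (iv) follows. Finally,
$Q_ju-X_ju=i(\partial_j\pi)u$. So we can take $B_j:=i\sum\rho_{k+1}(\partial_j\pi)\pi$,
and for $\widetilde U$ the product of $\mathsf u$ with a function in
$C_{\rm c}^\infty(\mathbb M)$ equal to $1$ on the support of $\chi_k$.
\end{proof}

Here the commutation assumption of \cite{ST19} would mean that all the matrices
$\mathsf u(p)$ commute. This fails for $\mathsf u(p)={\rm diag}(\e^{ip},\e^{-ip})\mathsf H$,
with $\mathsf H$ the Hadamard matrix.

\section{Propagation estimates}\label{sec_smooth}

In this section and the next, we fix $\chi:=\chi_k$ and put $\kappa:=2/\min_{v\in K_k}|v|$.
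We write $u:=\chi\phi$ and $u_n:=U_0^nu$, and we let $\one_r$ be the spectral projection of
$|Q|$ on $[0,r]$. Constants $C$ may depend on $k$, but never on $\phi$, $n$ or $r$. We
shall use the norm
$$
\|\phi\|_{(r)}^2:=\big\la\phi,\min\big(r,\la Q\ra^2/r\big)\phi\big\ra\le\|\phi\|_{1/2}^2.
$$
If $L$ is a linear map, splitting $\phi$ according to $\la Q\ra\le r$ or $\la Q\ra>r$
shows that
\begin{equation}\label{eq_interp}
\|L\phi\|\le C\min\big(r^{1/2}\|\phi\|,\,r^{-1/2}\|\phi\|_1\big)\hbox{ for all }\phi
\quad\Longrightarrow\quad\|L\phi\|\le2C\|\phi\|_{(r)}.
\end{equation}

\begin{Lemma}\label{lem_prop}
Let Assumption \ref{ass_ballistic} be satisfied, and let $r\ge1$.
\begin{enumerate}
\item[(a)] For $h\in C_{\rm c}^\infty(\R^d)$ and $n\in\Z$, one has
$\|(h(Q/r)-h(nV/r))u_n\|\le C\|h\|_\star\,r^{-1}\la n/r\ra\|\phi\|_1$.
\item[(b)] One has $\sum_{n\in\Z}\|\one_ru_n\|^2\le Cr\|\phi\|^2$. In particular,
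$\dom_0\subset\H_{\rm ac}(U_0)$.
\item[(c)] If $|n|\ge\kappa r$, then $\|\one_ru_n\|\le C|n|^{-1}\|\phi\|_1$. Moreover,
$\sum_{|n|\ge\kappa r}\|\one_ru_n\|^2\le C\|\phi\|_{(r)}^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $\phi\in\G^1$, Duhamel's formula gives
\begin{equation}\label{eq_duhamel}
\big(\e^{i\xi\cdot Q(n)/r}-\e^{in\xi\cdot V/r}\big)u
=\frac ir\int_0^1\d s\,\e^{is\xi\cdot Q(n)/r}\,\xi\cdot Y(n)\,\e^{i(1-s)n\xi\cdot V/r}u.
\end{equation}
By \eqref{eq_expV} and Assumption \ref{ass_ballistic}(ii), the integrand has norm at most
$C|\xi|\la n\xi/r\ra\|\phi\|_1$. Now integrate against $\widehat h$.

(b) We begin with the identity used to derive decay estimates from time operators (see
\cite{FMSST19}). Let $\phi\in\G^1$ and $u^j:=V_j|V|^{-2}u$. By \eqref{eq_X},
$$
n\la u,U_0^nu\ra=\sum_j\big(\la X_ju^j,U_0^nu\ra-\la u^j,U_0^nX_ju\ra\big).
$$
So the distributional derivative of the spectral measure of $u$ is a measure of total
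variation at most $C\|\phi\|\|\phi\|_1$. Therefore the spectral measure of $u$ has a
density bounded by $C\|\phi\|\|\phi\|_1$. Taking $\phi\in\Ran\one_r$, we get
$\one_r\chi E^{U_0}(\d\theta)\chi\one_r\le Cr\,\d\theta$. We conclude as in Kato's
smoothness criterion \cite{Kat66}: for a finite sequence $(\phi_n)$,
$$
\Big\|\sum_nU_0^{-n}\chi\one_r\phi_n\Big\|^2
\le Cr\int_0^{2\pi}\d\theta\,\Big\|\sum_n\e^{-in\theta}\phi_n\Big\|^2
=2\pi Cr\sum_n\|\phi_n\|^2,
$$
and the claim is the dual of this inequality.

(c) Choose $h\in C_{\rm c}^\infty(\R^d)$ equal to $1$ for $|x|\le1/\kappa$ and to $0$ for
$|x|\ge2/\kappa$. Then $h(\pm V)\chi=0$ and $\one_r=\one_rh(Q/|n|)$. So (a), with $|n|$ in
place of $r$, gives the first bound. The sum is thus at most $Cr^{-1}\|\phi\|_1^2$, and
the second bound follows from (b) and \eqref{eq_interp}.
\end{proof}

\section{Summation formula}\label{sec_sum}

\subsection{Localisation functions and time operators}

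\begin{Definition}\label{def_f}
(a) A \emph{smooth localisation function} is a real $f\in C^\infty(\R^d)$ such that
$f(0)=1$ and $|\partial^\alpha f(x)|\le C_\alpha\la x\ra^{-1-\varepsilon-|\alpha|}$ for
some $\varepsilon>0$ and all $\alpha$. We set
$\nabla R_f(v):=\int_0^\infty\d t\,(\nabla f)(tv)$.

(b) Let $\ell:\R^d\to[0,\infty)$ be positively homogeneous of degree $1$, and smooth and
strictly positive outside $0$. Let $\mu$ be a finite real measure on $(0,\infty)$ with
total mass $1$ and $\int s\,\d|\mu|(s)<\infty$. The \emph{profile} defined by $\ell$ and
$\mu$ is $f(x):=\mu\big((\ell(x),\infty)\big)$. We set $\nabla R_f:=-\nabla\ell/\ell$.
\end{Definition}

The two definitions of $\nabla R_f$ agree when both apply, and they agree with
\cite{ST19}. In both cases $\nabla R_f$ is smooth outside $0$ and
$v\cdot\nabla R_f(v)=-1$. The characteristic function of the unit ball is the profile with
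$\ell(x)=|x|$ and $\mu=\delta_1$. On $\dom_1$ we define the symmetric operators
$$
\T_f^\pm:=\tfrac12\big(X\cdot(\nabla R_f)(\pm V)+(\nabla R_f)(\pm V)\cdot X\big).
$$
The operator $\chi\T_f^\pm\chi$ is bounded from $\G^1$ to $\H_0$. By duality and
interpolation, it is bounded from $\G^{1/2}$ to the dual of $\G^{1/2}$. So the form
$t_f^\pm(\varphi):=\la\varphi,\T_f^\pm\varphi\ra$ extends to $\dom_{1/2}$, in such a way
that $\phi\mapsto t_f^\pm(\chi\phi)$ is continuous on $\G^{1/2}$ for each $k$.

For $\varphi\in\dom_0$ we split $T_r^0=T_r^++T_r^-$ and subtract the classical sojourn
time:
\begin{align*}
T_r^\pm(\varphi)&:=\tfrac12\la\varphi,f(Q/r)\varphi\ra
+\sum_{n\ge1}\la U_0^{\pm n}\varphi,f(Q/r)U_0^{\pm n}\varphi\ra,\\
E_r^\pm(f,\varphi)&:=T_r^\pm(\varphi)-r\la\varphi,F_f(\pm V)\varphi\ra.
\end{align*}
The series converge absolutely by Lemma \ref{lem_prop}(b) and the decay of $f$.

\begin{Theorem}[Summation formula]\label{thm_sum}
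Let Assumption \ref{ass_ballistic} be satisfied, and let $\varphi\in\dom_{1/2}$.
\begin{enumerate}
\item[(a)] If $f$ is a smooth localisation function, then
$\lim_{r\to\infty}E_r^\pm(f,\varphi)=t_f^\pm(\varphi)$.
\item[(b)] If Assumption \ref{ass_reg} is satisfied and $f$ is a profile, then
$$
\sup_{r>0}|E_r^\pm(f,\varphi)|<\infty\quad\hbox{and}\quad
\lim_{r\to\infty}\frac1r\int_0^r\d s\,E_s^\pm(f,\varphi)=t_f^\pm(\varphi).
$$
If $\mu$ is absolutely continuous, then
$\lim_{r\to\infty}E_r^\pm(f,\varphi)=t_f^\pm(\varphi)$.
\end{enumerate}
\end{Theorem}

By the symmetry $(U_0,V)\mapsto(U_0^{-1},-V)$, it is enough to treat the sign $+$, which
we omit in the proofs.

\subsection{Proof for smooth localisation functions}

\begin{proof}[Proof of Theorem \ref{thm_sum}(a)]
In (i) and (ii), $f$ is any real smooth function supported in the unit ball, and $r\ge1$.

(i) We show that
\begin{equation}\label{eq_uniform}
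|E_r(f,u)|\le C\|f\|_\star\|\phi\|_{1/2}^2.
\end{equation}
Since $f(nV/r)\chi=0$ for $n\ge\kappa r$, we have
\begin{equation}\label{eq_three}
E_r(f,u)=\la u,M_ru\ra+\sum_{n\ge\kappa r}\la u_n,f(Q/r)u_n\ra+\la u,e_r(V)u\ra,
\end{equation}
where
\begin{align*}
M_r&:=\tfrac12\big(f(Q/r)-f(0)\big)+\sum_{1\le n<\kappa r}\big(f(Q(n)/r)-f(nV/r)\big),\\
e_r(v)&:=\tfrac12f(0)+\sum_{n\ge1}f(nv/r)-rF_f(v).
\end{align*}
The trapezoidal rule gives $|e_r|\le C\|f\|_\star/r$ on $K_k$. By Lemma \ref{lem_prop}(c),
the second term in \eqref{eq_three} is at most $C\|f\|_\star\|\phi\|_{(r)}^2$ in modulus.
By Lemma \ref{lem_prop}(a), the self-adjoint operator $\chi M_r\chi$ satisfies
$\|\chi M_r\chi\phi\|\le C\|f\|_\star\|\phi\|_1$. Since the square root is operator
monotone, $|\chi M_r\chi|\le C\|f\|_\star\la Q\ra$, and \eqref{eq_uniform} follows.

(ii) Let $\phi\in\G^1$. The last two terms in \eqref{eq_three}, and the contribution of the
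first term of $M_r$, are $O(1/r)$. So \eqref{eq_duhamel} gives
$$
E_r(f,u)=\int\d\xi\,\widehat f(\xi)\int_0^1\d s\,\frac ir\sum_{1\le n<\kappa r}
\big\la\e^{-is\xi\cdot Q(n)/r}u,\,\xi\cdot Y(n)\e^{i(1-s)n\xi\cdot V/r}u\big\ra+O(1/r).
$$
The integrand is $O(\la\xi\ra^2|\widehat f(\xi)|)$ uniformly in $r$, so we may take the
limit for fixed $\xi$ and $s$. By \eqref{eq_duhamel}, the vector on the left equals
$\e^{-isn\xi\cdot V/r}u+O(1/r)$. We are left with
$\frac ir\sum_{1\le n<\kappa r}p_n(n/r)$, where
$$
p_n(t):=\big\la\e^{-ist\xi\cdot V}u,\,\xi\cdot Y(n)\e^{i(1-s)t\xi\cdot V}u\big\ra.
$$
Since $V_j\chi_{k+1}$ is bounded in $\G^1$, the functions $p_n$ are bounded and Lipschitz
on $[0,\kappa]$, uniformly in $n$. For each $t$, their Ces\`aro means converge to the
function $p(t)$ obtained by replacing $Y(n)$ by $X$. Cutting $[0,\kappa]$ into short
intervals and freezing $t$ on each of them, we find that
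$\frac1r\sum_{1\le n<\kappa r}p_n(n/r)\to\int_0^\kappa\d t\,p(t)$.

By Assumption \ref{ass_ballistic}(iv), the second derivative of $p(t)$ with respect to $s$
vanishes. Its integral over $s$ is thus the mean of its values at $s=0$ and $s=1$:
$$
\int_0^1\d s\,p(t)=\tfrac12\big(\la\xi\cdot Xu,\e^{it\xi\cdot V}u\ra
+\la u,\e^{it\xi\cdot V}\xi\cdot Xu\ra\big).
$$
Integrating over $\xi$ and $t$, we obtain
\begin{equation}\label{eq_limit}
\lim_{r\to\infty}E_r(f,u)=\re\sum_j\int_0^\infty\d t\,\la X_ju,(\partial_jf)(tV)u\ra.
\end{equation}

(iii) A dyadic partition of unity writes a smooth localisation function as
$f=\sum_{l\ge0}f_l(2^{-l}\,\cdot\,)$, with $f_l$ supported in the unit ball and
$\|f_l\|_\star\le C2^{-l(1+\varepsilon)}$. Then $E_r(f,u)=\sum_lE_{2^lr}(f_l,u)$. By
\eqref{eq_uniform}, the quadratic forms $\phi\mapsto E_r(f,\chi\phi)$ are uniformly bounded
on $\G^{1/2}$. By \eqref{eq_limit} and dominated convergence in $l$, they converge to
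$t_f(\chi\phi)$ on the dense subspace $\G^1$. Hence they converge on $\G^{1/2}$.
\end{proof}

\subsection{Proof for sharp regions}

Theorem \ref{thm_sum}(b) rests on the following bound.

\begin{Proposition}\label{prop_sharp}
Let Assumptions \ref{ass_ballistic} and \ref{ass_reg} be satisfied, and let $f_\ell$ be the
characteristic function of $\{\ell<1\}$. Then $|E_r(f_\ell,u)|\le C\|\phi\|_{1/2}^2$ for
all $r>0$.
\end{Proposition}

We use the method of propagation observables \cite{SS87}, with weights as in \cite{GJ07},
centred on the surface $\{\ell=r\}$. Let $m_0$ be smooth and non-decreasing, constant near
$0$ and near $\infty$, with $m_0(x)=x$ on $[1/4,2]$. Set $m:=m_0\circ\ell$ and, for
$r\ge2$ and $\lambda\ge1$,
$$
\Lambda:=r\,m(Q/r)-r,\qquad A:=\Lambda/\lambda,\qquad w:=\la A\ra^{-3/4},\qquad
m':=(\nabla m)(Q/r).
$$
We take the operators $\widetilde U$ and $B$ of Assumption \ref{ass_reg} for the index
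$k+1$. The symbols $O(\cdot)$ refer to the operator norm and are uniform in $r$ and
$\lambda$.

\begin{Lemma}\label{lem_flux}
Let $g\in C^\infty(\R)$ satisfy $|g^{(j)}(y)|\le c_j\la y\ra^{1-j}$ for $j\ge1$, and
$|g''(y)|\le c(\la y\ra^{-3/2}+r^{-1})$. Then $\Phi:=\lambda g(A)-g'(A)\,m'\cdot B$
satisfies
$$
[\Phi,\widetilde U]=g'(A)\,m'\cdot[Q-B,\widetilde U]+\lambda^{-1}w\,O(1)\,w+O(r^{-1}),
$$
with bounds that depend on $g$ only through $c$ and the $c_j$.
\end{Lemma}

\begin{proof}
For $h\in C_{\rm c}^\infty(\R^d)$ and $M\in C^1(Q)$, one has
$$
r\,[h(Q/r),M]=i\int\d\xi\,\widehat h(\xi)\int_0^1\d s\,
\e^{is\xi\cdot Q/r}[\xi\cdot Q,M]\e^{i(1-s)\xi\cdot Q/r}.
$$
Since $m$ is constant outside a compact set, this gives $\ad_\Lambda^pM=O(1)$ for
$M\in C^p(Q)$, and also
\begin{equation}\label{eq_first}
[m',\widetilde U]=O(r^{-1}),\qquad
[\Lambda,\widetilde U]=m'\cdot[Q,\widetilde U]+O(r^{-1}).
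\end{equation}
If $M$ and $[A,M]$ are $O(1)$, then $wMw^{-1}=O(1)$ by interpolation. This applies to
$m'\cdot B$, $\ad_\Lambda\widetilde U$ and $\ad_\Lambda^2\widetilde U$.

Next we recall a commutator expansion from \cite{GJ07}. If
$|h^{(j)}(y)|\le c_j\la y\ra^{\varrho-j}$ for all $j\ge0$, and $p>\varrho+3/2$, then
$$
[h(A),M]=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j!}\,h^{(j)}(A)\ad_A^jM
+w\,O\big(\|\ad_A^pM\|\big)\,w.
$$
Indeed, since $A$ is bounded, we may cut $h$ off outside a large interval. By the
Helffer-Sj\"ostrand formula, the remainder is an integral of
$(A-z)^{-p}(\ad_A^pM)(A-z)^{-1}$ over $z=x+iy$, $|y|\le\la x\ra$, against a density of
size $\la x\ra^{\varrho-p-2}|y|^{p+1}$. As $\|w^{-1}(A-z)^{-1}\|\le C\la x\ra^{3/4}/|y|$,
the weighted remainder is controlled by $\int\d x\,\la x\ra^{\varrho-p+1/2}<\infty$.

Apply this with $(h,\varrho,p)=(g-g(0),1,3)$ and with $(h,\varrho,p)=(g',0,2)$:
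\begin{align*}
\lambda[g(A),\widetilde U]&=g'(A)[\Lambda,\widetilde U]
-(2\lambda)^{-1}g''(A)\ad_\Lambda^2\widetilde U+\lambda^{-2}w\,O(1)\,w,\\
[g'(A),\widetilde U]&=\lambda^{-1}g''(A)[\Lambda,\widetilde U]+\lambda^{-2}w\,O(1)\,w.
\end{align*}
The claim follows from the Leibniz rule, \eqref{eq_first}, and the decomposition
$g''(A)=w\,O(1)\,w+O(r^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
For $r\le2$ the claim follows from Lemma \ref{lem_prop}(b), so let $r\ge2$. Fix
$\rho\ge1$ such that $\ell(x)\le2$ implies $|x|\le\rho$. Put
$$
N:=\lceil\kappa\rho r\rceil,\qquad\widehat V:=V\ell(V)^{-1}\chi_{k+1},\qquad
\Sigma(\phi)^2:=\sum_{n=0}^N\|wu_n\|^2.
$$

(i) \emph{A flux identity.} By Assumption \ref{ass_ballistic}(iv) and \eqref{eq_X}, one has
$[Q-B,\widetilde U]=VU_0$ on $\chi\G^1$, and hence on $\Ran\chi$. For a second vector
$\phi'$, let $u_n':=U_0^n\chi\phi'$ and $v_n:=\ell(V)^{-1}u_n'$. Then
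$\|wv_n\|\le C\|wu_n'\|$, because $\ell(V)^{-1}\chi_{k+1}\in C^1(Q)$. Moreover,
$$
\la u_n,[\Phi,\widetilde U]v_{n-1}\ra=\la u_n,\Phi v_n\ra-\la u_{n-1},\Phi v_{n-1}\ra.
$$
Summing over $n$ and using Lemma \ref{lem_flux} and $N\le Cr$, we get
\begin{equation}\label{eq_flux}
\Big|\sum_{n=1}^N\la u_n,g'(A)\,m'\cdot\widehat Vu_n'\ra\Big|
\le\sum_{n\in\{0,N\}}|\la u_n,\Phi v_n\ra|
+C\lambda^{-1}\Sigma(\phi)\Sigma(\phi')+C\|\phi\|\|\phi'\|.
\end{equation}

(ii) \emph{The motion is outgoing.} Let $\beta\in C_{\rm c}^\infty(\R^d;[0,1])$ be
supported in $\{1/4<\ell<2\}$ and equal to $1$ on $\{1/2\le\ell\le3/2\}$. Put
$D:=\beta(Q/r)(1-m'\cdot\widehat V)$. For $0\le n\le N$, apply Lemma \ref{lem_prop}(a) to
the vectors $u_n$ and $\widehat V_ju_n$. It allows us to replace $Q/r$ by $nV/r$ in $Du_n$,
at the cost of $Cr^{-1}\|\phi\|_1$. The resulting vector is zero, by Euler's identity
$v\cdot\nabla\ell(v)=\ell(v)$. So $\|Du_n\|\le Cr^{-1}\|\phi\|_1$. With \eqref{eq_interp},
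this gives
\begin{equation}\label{eq_D}
\sum_{n=0}^N\|Du_n\|\le C\|\phi\|_1,\qquad\sum_{n=0}^N\|Du_n\|^2\le C\|\phi\|_{(r)}^2.
\end{equation}

(iii) \emph{The time spent near the surface.} Take $g(y):=\int_0^y\d t\,\la t\ra^{-3/2}$.
Then $g'(A)=w^2$ and $\|\Phi\|\le C\lambda$. Write
$$
1=m'\cdot\widehat V+D+\big(1-\beta(Q/r)\big)(1-m'\cdot\widehat V),
$$
and note that $\|w^2(1-\beta(Q/r))\|\le C\lambda^{3/2}/r$. Then \eqref{eq_flux} with
$\phi'=\phi$ and \eqref{eq_D} give
$$
\Sigma(\phi)^2\le C\lambda^{-1}\Sigma(\phi)^2+C\,\Sigma(\phi)\|\phi\|_{(r)}
+C\lambda^{3/2}\|\phi\|^2.
$$
We fix $\lambda$ large and absorb the first term on the right. The weights $w$ for this
$\lambda$ and for $\lambda=1$ are comparable. So from now on we take $\lambda=1$, and we
have
\begin{equation}\label{eq_shell}
\Sigma(\phi)\le C\big(\|\phi\|+\|\phi\|_{(r)}\big).
\end{equation}

(iv) \emph{Comparison with a smooth function.} Let $\vartheta$ be smooth, with
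$\vartheta=1$ on $(-\infty,-1]$ and $\vartheta(y)+\vartheta(-y)=1$. The smooth localisation
function $f_1:=\vartheta(2\ell-2)$ satisfies $F_{f_1}=1/\ell=F_{f_\ell}$. By the proof of
Theorem \ref{thm_sum}(a), $|E_r(f_1,u)|\le C\|\phi\|_{1/2}^2$. Furthermore,
$$
(f_\ell-f_1)(Q/r)=(\one_{(-\infty,0)}-\vartheta)(\Lambda)+\gamma(\Lambda),\qquad
\gamma(y):=\vartheta(y)-\vartheta(2y/r).
$$
In the sum over $n$ defining $E_r(f_\ell,u)-E_r(f_1,u)$, the terms with $n=0$ or $n>N$
contribute at most $C\|\phi\|_{1/2}^2$, by Lemma \ref{lem_prop}(c). For $1\le n\le N$, the
first operator on the right is bounded in modulus by $Cw^2$, so \eqref{eq_shell} applies.
It remains to bound the Hermitian form
$$
\mathcal E(\phi,\phi'):=\sum_{n=1}^N\la u_n,\gamma(\Lambda)u_n'\ra.
$$

The function $\gamma$ is odd and supported in $[-r/2,r/2]$. So
$g(y):=\int_{-\infty}^y\d t\,\gamma(t)$ is supported in the same interval and satisfies
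$|g|\le Cr$. It also satisfies the hypotheses of Lemma \ref{lem_flux} uniformly in $r$. For
$n\in\{0,N\}$ we have $\|g(\Lambda)v_n\|\le C\|\phi'\|_1$: for $n=0$ because
$|Q|\ge r/C$ on the range of $g(\Lambda)$, and for $n=N$ by Lemma \ref{lem_prop}(c).
Finally, $\gamma(\Lambda)=\gamma(\Lambda)(m'\cdot\widehat V+D)$. Thus \eqref{eq_flux},
\eqref{eq_D} and \eqref{eq_shell} yield
$$
|\mathcal E(\phi,\phi')|\le C\big(\|\phi\|\|\phi'\|_1+\|\phi\|_{(r)}\|\phi'\|\big),
$$
where we used $\|\phi'\|_{(r)}\le\|\phi'\|_1$ and
$\|\phi\|_{(r)}\|\phi'\|_{(r)}\le\|\phi\|\|\phi'\|_1$.

Let $\phi^j$ be the part of $\phi$ where $2^j\le\la Q\ra<2^{j+1}$. Put
$\alpha_j:=2^{j/2}\|\phi^j\|$ and $\epsilon_j:=\min(r/2^j,2^j/r)^{1/2}$. Then
$\|\phi^j\|_{(r)}\le2\epsilon_j\alpha_j$ and $\sum_j\epsilon_j^2\le C$. Since $\mathcal E$
is Hermitian,
$$
|\mathcal E(\phi,\phi)|\le2\sum_{l\le j}|\mathcal E(\phi^j,\phi^l)|
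\le C\sum_{l\le j}\big(2^{-(j-l)/2}+\epsilon_j2^{-l/2}\big)\alpha_j\alpha_l
\le C\sum_j\alpha_j^2\le C\|\phi\|_{1/2}^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sum}(b)]
A profile satisfies $f=\int\d\mu(s)\,f_\ell(\,\cdot\,/s)$. So Fubini's theorem gives
\begin{equation}\label{eq_mu}
E_r(f,\varphi)=\int\d\mu(s)\,E_{rs}(f_\ell,\varphi).
\end{equation}
By Proposition \ref{prop_sharp}, this is bounded, and it depends continuously on $\mu$ in
total variation, uniformly in $r$. If $\mu$ has a density in
$C_{\rm c}^\infty((0,\infty))$, then part (a) applies, and the limit does not depend on
$\mu$. By approximation in ${\rm L}^1$, the same limit is obtained for every absolutely
continuous $\mu$. Lebesgue measure on $(0,1)$ gives the Ces\`aro convergence of
$E_r(f_\ell,\varphi)$. For general $\mu$, Ces\`aro convergence then follows from
\eqref{eq_mu} by dominated convergence.
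\end{proof}

\subsection{Interpretation of the summation formula}

Let $\T$ be either $\T_f^+$ or $\frac12(\T_f^+-\T_f^-)$, and let $\H_1$ be the closure of
$\dom_1$. By Assumption \ref{ass_ballistic}(iv), $\T$ is a densely defined symmetric
operator in $\H_1$. By \eqref{eq_X} and $v\cdot\nabla R_f(v)=-1$, it satisfies
$\T U_0=U_0(\T-1)$ on $\dom_1$. We now show that $\T$ always acts as $-z\frac\d{\d z}$. The
idea is to pass to a covariant self-adjoint dilation, as Werner did for continuous groups
\cite{Wer90}. For one-dimensional walks, explicit representations of time operators are
given in \cite{FMSST19}.

\begin{Proposition}\label{prop_EW}
There exist a separable Hilbert space $\mathfrak h$ and an isometry
$\U:\H_1\to{\rm L}^2((0,2\pi),\mathfrak h)$ such that $\U U_0=\e^{i\theta}\U$ and, for
$u\in\dom_1$, the function $\U u$ is absolutely continuous with
$\U\T u=i\frac\d{\d\theta}\U u$.
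\end{Proposition}

\begin{proof}
The operator $\T\oplus(-\T)$ has equal deficiency indices, so it has a self-adjoint
extension $H$. With $\iota_nu:=(U_0^nu,0)$, we have $(H+n)\iota_nu=\iota_n\T u$ for
$u\in\dom_1$. For $s\in\R$ and $u\in\H_1$, consider the bounded sequence
$$
[s,u]:=\big(\e^{is(H+n)}\iota_nu\big)_{n\ge0}.
$$
Equip the span of these sequences with a Banach limit of the termwise scalar products, and
let $\mathcal K$ be the associated Hilbert space. The maps $[s,u]\mapsto[s+t,u]$ form a
unitary group in $\mathcal K$. The shift of sequences is the unitary operator
$\widehat U[s,u]=\e^{is}[s,U_0u]$.

For $u\in\dom_1$, we have termwise $[s,u]-[0,u]=i\int_0^s\d t\,[t,\T u]$. So
$s\mapsto[s,u]$ is continuous in the supremum norm, first for $u\in\dom_1$ and then for all
$u\in\H_1$. Therefore $\mathcal K$ is separable and the group has the form
$\e^{it\widehat\T}$. The isometry $\iota:=[0,\cdot\,]$ satisfies
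$$
\widehat U\iota=\iota U_0,\qquad\widehat\T\iota=\iota\T\ \hbox{ on }\dom_1,\qquad
\hbox{and}\qquad\widehat U^{-1}\widehat\T\widehat U=\widehat\T-1.
$$
The last relation shows that $\mathcal K=\bigoplus_{n\in\Z}\widehat U^n\mathfrak h$, with
$\mathfrak h:=E^{\widehat\T}([0,1))\mathcal K$. The map
$$
\sum_n\widehat U^nh_n\mapsto(2\pi)^{-1/2}\e^{-i\theta\widehat\T}\sum_n\e^{in\theta}h_n
$$
is unitary from $\mathcal K$ onto ${\rm L}^2((0,2\pi),\mathfrak h)$. It sends $\widehat U$
to $\e^{i\theta}$, and $\widehat\T$ to $i\frac\d{\d\theta}$ with a quasi-periodic boundary
condition. Its composition with $\iota$ is the required isometry.
\end{proof}

The range of $\U$ reduces the multiplication by $\e^{i\theta}$, so $\U$ is a spectral
representation of $U_0$ in $\H_1$. As in \cite{ST19}, this representation depends on $\T$.

\section{Quantum time delay}\label{sec_delay}

\subsection{Symmetrised and non-symmetrised time delays}

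\begin{Assumption}[Wave operators]\label{ass_wave}
The limits $W_\pm:=\slim_{n\to\pm\infty}U^{-n}JU_0^nP_{\rm ac}(U_0)$ exist. They are
partial isometries from subspaces $\H_0^\pm\subset\H_0$ onto $\H_{\rm ac}(U)$.
\end{Assumption}

Let $\varphi\in\H_0^-$ be such that the vectors $\psi_n=L_nU^nW_-\varphi$ are defined. Put
$\psi_n^0:=U_0^n\varphi$ for $n<0$ and $\psi_n^0:=U_0^nS\varphi$ for $n\ge0$. We compare
the position distributions of $\psi_n$ and $\psi_n^0$ by means of the measures
$$
\nu_n:=\la\psi_n,E^Q(\cdot)\psi_n\ra-\la\psi_n^0,E^Q(\cdot)\psi_n^0\ra.
$$
Our hypothesis, with $\|\nu_n\|$ the total variation norm, is
\begin{equation}\label{eq_TV}
\sum_{n\in\Z}\|\nu_n\|<\infty.
\end{equation}
It follows from the hypothesis $\sum_n\|\psi_n-\psi_n^0\|<\infty$ of \cite{ST19}, because
$\|\nu_n\|\le\|\psi_n-\psi_n^0\|(\|\psi_n\|+\|\varphi\|)$.

\begin{Theorem}[Time delay]\label{thm_main}
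Let Assumptions \ref{ass_ballistic} and \ref{ass_wave} be satisfied. Let
$\varphi\in\H_0^-\cap\dom_{1/2}$ satisfy $S\varphi\in\dom_{1/2}$ and \eqref{eq_TV}. Let
$f$ be a smooth localisation function or, if Assumption \ref{ass_reg} is satisfied, a
profile. Set
$$
a_\pm:=\la S\varphi,F_f(\pm V)S\varphi\ra-\la\varphi,F_f(\pm V)\varphi\ra,\qquad
b_\pm:=t_f^\pm(S\varphi)-t_f^\pm(\varphi).
$$
\begin{enumerate}
\item[(a)] If $f$ is smooth, or if $\mu$ is absolutely continuous, then \eqref{eq_main}
holds. Thus $\tau_r^{\rm nsym}(\varphi)$ has a finite limit if and only if $a_+=0$, and
$\tau_r^{\rm sym}(\varphi)$ has a finite limit if and only if $a_+=a_-$. If $f$ is even,
then $\lim_{r\to\infty}\tau_r^{\rm sym}(\varphi)=b_+$.
\item[(b)] For every profile, and in particular for sharp regions, the remainders in
\eqref{eq_main} are bounded on $(0,\infty)$ and their means over $(0,r)$ tend to $0$ as
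$r\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\nu_n(\R^d)=\|\psi_n\|^2-\|\varphi\|^2$, we have
$T_r(\varphi)=T_r^-(\varphi)+T_r^+(S\varphi)+\varepsilon_r$, with
$$
\varepsilon_r:=\sum_{n\in\Z}\int\d\nu_n(x)\big(f(x/r)-1\big)
+\tfrac12\la S\varphi,f(Q/r)S\varphi\ra-\tfrac12\la\varphi,f(Q/r)\varphi\ra.
$$
The function $f$ is bounded and continuous at $0$. So $\varepsilon_r$ is bounded and tends
to $0$, by \eqref{eq_TV} and dominated convergence. With
$\Delta_r^\pm:=T_r^\pm(S\varphi)-T_r^\pm(\varphi)$, we get
$$
\tau_r^{\rm nsym}(\varphi)=\Delta_r^++\varepsilon_r,\qquad
\tau_r^{\rm sym}(\varphi)=\tfrac12(\Delta_r^+-\Delta_r^-)+\varepsilon_r.
$$
Now $\Delta_r^\pm=a_\pm r+E_r^\pm(f,S\varphi)-E_r^\pm(f,\varphi)$, and Theorem
\ref{thm_sum} applies. If $f$ is even, then $F_f$ is even and $\nabla R_f$ is odd, so
$a_-=a_+$ and $b_-=-b_+$.
\end{proof}

\begin{Remark}
By Proposition \ref{prop_ST}, part (a) contains \cite[Thm.~5.3]{ST19}. It also contains
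\cite[Thm.~5.9]{ST19}. There, $f$ is even and $S$ commutes with
$\eta(V^2)\sum_{n\in\Z}f(tnV)$ for all $t>0$ and $\eta\in C_{\rm c}^\infty((0,\infty))$.
Multiplying by $t$ and letting $t\searrow0$ gives $a_+=0$. The growth assumption on
$\e^{ix\cdot Q}$ made in that theorem is not needed.
\end{Remark}

\begin{Remark}[Eisenbud-Wigner formula]
Suppose that $\varphi,S\varphi\in\dom_1$, and let $\U$ be as in Proposition \ref{prop_EW}.
The compression of $S$ to $\H_1$ commutes with $U_0$, so it is represented by a family of
contractions $S(\theta)$. Write $\widehat\varphi:=\U\varphi$. Since
$\|S\varphi\|=\|\varphi\|$, we have $S^*S\widehat\varphi=\widehat\varphi$ almost everywhere.
Hence, with $z=\e^{i\theta}$,
$$
\la S\varphi,\T S\varphi\ra-\la\varphi,\T\varphi\ra
=\int_0^{2\pi}\d\theta\,\Big\la\widehat\varphi,
-S^*z\frac{\d S}{\d z}\,\widehat\varphi\Big\ra_{\mathfrak h}.
$$
Here $\frac{\d S}{\d z}\widehat\varphi$ stands for
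$\frac\d{\d z}(S\widehat\varphi)-S\frac\d{\d z}\widehat\varphi$, which is the usual
derivative wherever $S$ is strongly differentiable. For the two choices of $\T$, the
left-hand side is the constant term in each of the two expansions \eqref{eq_main}.
\end{Remark}

\subsection{Locally perturbed quantum walks}

Consider the setting of Proposition \ref{prop_walk} on the torus, so that
$\H_0\simeq\ell^2(\Z^d,\C^q)$. Let $\Theta\subset\S^1$ be the open set of $z$ such that all
the points $(p,z)$ with $z\in\sigma(\mathsf u(p))$ are good. For the Hadamard walk,
$\Theta$ is the complement of four points. Let $U$ be a unitary operator in $\H=\H_0$ such
that $Z:=U-U_0$ satisfies $Z=\Pi Z\Pi$, where $\Pi$ is the projection onto finitely many
sites. Take $J=L_n=1$.

\begin{Proposition}\label{prop_local}
The hypotheses of Theorem \ref{thm_main} are satisfied, with $\varphi,S\varphi\in\dom_1$,
for all $\varphi$ in a dense subspace of $E^{U_0}(\Theta)\H_0$.
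\end{Proposition}

\begin{proof}
Since $Z$ has finite rank, Assumption \ref{ass_wave} holds with
$\H_0^\pm=\H_{\rm ac}(U_0)$ \cite[Ch.~6]{Yaf92}. If $\zeta\in C_{\rm c}^\infty(\Theta)$ and
$\phi$ has finite support in $\Z^d$, then $\Pi U_0^n\zeta(U_0)\phi$ decays rapidly in $n$,
by non-stationary phase. So the matrix $\Gamma(z):=\Pi(z-U_0)^{-1}\Pi$, $|z|>1$, extends
smoothly to $\Theta$. The determinant of $1-\Gamma(z)Z$ is holomorphic for $|z|>1$ and
tends to $1$ at infinity. By the Luzin-Privalov uniqueness theorem, it is non-zero on an
open set $\Theta'\subset\Theta$ of full measure. Therefore
$\Pi(z-U)^{-1}Z=(1-\Gamma(z)Z)^{-1}\Gamma(z)Z$ extends smoothly to $\Theta'$.

The vectors $\varphi=\zeta(U_0)\phi$ with $\zeta\in C_{\rm c}^\infty(\Theta')$ span a dense
subspace of $E^{U_0}(\Theta)\H_0$, and they belong to $\dom_1$. For such a vector,
$$
\psi_n=W_-U_0^n\varphi=U_0^n\varphi+\sum_{l\ge0}U^lZU_0^{n-1-l}\varphi.
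$$
Hence, in the sense of distributions on $\S^1$,
$$
\sum_nz^{-n}\Pi\psi_n=\big(1+\Pi(z-U)^{-1}Z\big)\sum_nz^{-n}\Pi U_0^n\varphi.
$$
The last sum is smooth and supported in $\supp\zeta\subset\Theta'$. So the left-hand side
is smooth, and $Z\psi_n$ decays rapidly. Now
$U_0^{-n-1}\psi_{n+1}-U_0^{-n}\psi_n=U_0^{-n-1}Z\psi_n$, and $U_0^{-n}\psi_n$ tends to
$\varphi$ as $n\to-\infty$ and to $S\varphi$ as $n\to+\infty$. It follows that
$\|\psi_n-\psi_n^0\|$ decays rapidly, which gives \eqref{eq_TV}. It also follows that
$S\varphi=\varphi+\sum_nU_0^{-n-1}Z\psi_n$ belongs to $\G^1$, because
$\|U_0^{-n-1}Z\psi_n\|_1\le C\la n\ra\|Z\psi_n\|$. Finally, $S\varphi$ has spectral support
in $\supp\zeta$, so $\chi_kS\varphi=S\varphi$ for $k$ large.
\end{proof}

\subsection{Optimality}

\begin{Theorem}\label{thm_opt}
\begin{enumerate}
\item[(a)] There is a system satisfying the assumptions of \cite{ST19} on $U_0$, $Q$ and
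$W_\pm$, and a state $\varphi$ satisfying \eqref{eq_TV} and $\varphi,S\varphi\in\dom_s$
for all $s<1/2$, such that $\tau_r^{\rm sym}(\varphi)\to+\infty$ for every even
non-negative $f$ of Definition \ref{def_f}.
\item[(b)] There is such a system, and a state $\varphi$ satisfying \eqref{eq_TV} and
$\varphi,S\varphi\in\dom_1$, for which $\tau_r^{\rm sym}(\varphi)$ has no limit when $f$ is
the characteristic function of the unit ball.
\item[(c)] Let $f$ be any profile whose measure $\mu$ is not absolutely continuous. Then
there are a system and a state satisfying all the hypotheses of Theorem \ref{thm_main},
with $a_\pm=0$, for which neither time delay has a limit.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\H=\H_0=\ell^2(\Z,\mathfrak k)$ for a Hilbert space $\mathfrak k$ with orthonormal
basis $(e_l)_{l\ge1}$. Let $y$ be the lattice position and let $U=U_0$ be the right shift.
Every unitary operator $S$ commuting with $U_0$ is a scattering operator: the choice
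$J:=\one_{y<0}+S^*\one_{y\ge0}$ gives $W_-=1$ and $W_+=S^*$. With $L_n:=1$ for $n<0$ and
$L_n:=S$ for $n\ge0$, we have $\psi_n=\psi_n^0$, so \eqref{eq_TV} holds. In (a) and (b),
$d=1$ and $Q-y$ is a constant matrix. Then $\e^{-ixQ}U_0\e^{ixQ}=\e^{-ix}U_0$, so the
assumptions of \cite{ST19} hold with $V=1$.

(a) Take $\mathfrak k=\ell^2$ and $Q=y$, and let $S$ act as $U_0^{-l}$ in the channel
$e_l$. For $\varphi:=\sum_ll^{-1}\delta_0\otimes e_l$ we have
$S\varphi=\sum_ll^{-1}\delta_{-l}\otimes e_l$, which belongs to $\G^s$ for all $s<1/2$.
Since $f$ is even,
$$
\tau_r^{\rm sym}(\varphi)=\tfrac12\sum_{l\ge1}l^{-2}\sum_{j=1-l}^lf(j/r)+o(1).
$$
By Fatou's lemma, the lower limit is at least $\sum_ll^{-1}=\infty$.

(b) Take $\mathfrak k=\C^2$, with $Q=y$ in the first channel and $Q=y+\frac14$ in the
second. Let $S$ exchange the channels, and let $\varphi:=\delta_0\otimes e_1$. For $r>1$,
$$
2\tau_r^{\rm sym}(\varphi)=\#\{n\ge1\mid n+\tfrac14<r\}-\#\{n\ge1\mid n-\tfrac14<r\}.
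$$
This equals $-1$ at integers and $0$ at half-integers.

(c) Keep $S$ and $\varphi$ as in (b), and fix $v\in\R^d$ with $\ell(v)=1$. Let
$\mathcal N\subset\{1,2,\ldots\}$ be a set of density zero. Take $Q=yv$ in the first
channel and $Q=(y+\one_{\mathcal N}(y))v$ in the second. Assumptions \ref{ass_ballistic}
and \ref{ass_reg} hold with $V=v$, $\chi_k=1$, $X=yv$, $\widetilde U=U_0$ and $B=Q-X$. We
have $a_\pm=0$, and
$$
\tau_r^{\rm nsym}(\varphi)=2\tau_r^{\rm sym}(\varphi)
=-\mu\Big(\bigcup_{n\in\mathcal N}I_{n,r}\Big),\qquad
I_{n,r}:=\big(\tfrac nr,\tfrac{n+1}r\big].
$$
Since $\mu$ is not absolutely continuous, there is a compact Lebesgue null set
$\Omega\subset(0,\infty)$ with $\mu(\Omega)\ne0$. Put
$\mathcal N_r:=\{n\ge1\mid I_{n,r}\cap\Omega\ne\varnothing\}$. For large $r$, the union of
the $I_{n,r}$ with $n\in\mathcal N_r$ contains $\Omega$ and lies within distance $1/r$ of
it. So its $\mu$-measure tends to $\mu(\Omega)$, and $\#\mathcal N_r=o(r)$. Also,
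$\mathcal N_r\subset[r/C,Cr]$.

Take $r_j:=2^{j^2}$ and $\mathcal N:=\bigcup_j\mathcal N_{r_j}$, which has density zero. As
$r_{j+1}/r_j\to\infty$, the blocks $\mathcal N_{r_l}$ with $l\ne j$ escape to $0$ or to
$\infty$ on the scale $r_j$. All the blocks do so on the scale $(r_jr_{j+1})^{1/2}$. Hence
$\tau_r^{\rm nsym}(\varphi)$ tends to $-\mu(\Omega)$ along the first sequence of radii, and
to $0$ along the second.
\end{proof}

\end{document}
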